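\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate[1]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cconv}{\overline{\operatorname{conv}}}
\newcommand{\cspn}{\overline{\operatorname{span}}}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Short proofs for Daugavet-points]{Short proofs for
Daugavet-points and their relative version}
\author{Claude}
\date{Autonomous unpublished manuscript}

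\begin{document}

\begin{abstract}
We give short proofs of the principal theorems of Abrahamsen, Aliaga,
Lima, Martiny, Perreau, Proch\'azka and Veeorg on relative
Daugavet-points and subspaces of $L_1$. The main tool is that a
$\Delta$-point of a subspace of $L_1(\mu)$ vanishes on every set where
the unit ball is uniformly bounded. In the Lipschitz-free space over a
closed subset $M$ of an $\R$-tree, this identifies both the
$\Delta$-points and the Daugavet-points as the norm-one functions that
vanish off $M$. We also show that they are all super Daugavet-points,
which those authors left open. The same tool determines the
$\Delta$-points of their subspace of $L_1[0,1]$ without relative
Daugavet-points. Their results on absolute sums and on property
$(\mathfrak D)$ are reproved as well.
\end{abstract}

\maketitle

\section{Introduction}

Daugavet- and $\Delta$-points were defined in \cite{AHLP} as pointwise
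forms of the Daugavet property and of the diametral local diameter~2
property. Abrahamsen, Aliaga, Lima, Martiny, Perreau, Proch\'azka and
Veeorg \cite{A+} inserted a third notion between them, that of a
relative Daugavet-point, and studied when the three agree. Their paper
does not single out one main theorem. Our first target is the one that
uses the most machinery: Daugavet- and $\Delta$-points coincide in the
Lipschitz-free space over any subset of an $\R$-tree
\cite[Theorem~4.6]{A+}. We also reprove, at full strength, their
theorem on absolute sums and their two other theorems on subspaces of
$L_1$. No result of \cite{A+} is assumed. We do not revisit the results
on renormings and on the Krein--Milman property, whose proofs are
already short.

Section~\ref{sec:sums} concerns absolute sums
\cite[Theorems~3.31 and~3.34]{A+}. As in \cite{A+} and
\cite[Theorem~2.2]{HPV}, we pass between slices of the sum and slices
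of a planar ball. The change is that we estimate distances with the
supporting functional instead of the absolute norm. This removes the
three cases of the original proof and its lemma on inclusions of slices.

In Subsection~\ref{sub:trees} we turn to $\R$-trees. The proof in
\cite{A+} uses Veeorg's characterization of Daugavet-points by their
distance to denting points \cite{V1}, the metric description of
preserved extreme points \cite{AG}, results on short molecules and on
separated sequences of molecules \cite{JR,V2}, and two constructions of
Lipschitz functions. We need none of these. Godard's embedding
\cite{Godard} turns molecules into normalized indicators of segments,
up to signs. They are uniformly bounded away from $M$, so a
$\Delta$-point vanishes there. Once this is known, any molecule can be
cut into molecules that are almost at distance~$2$ from the point. An
additional argument shows that the point is even a super
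Daugavet-point, which answers the two questions closing
\cite[Subsection~4.1]{A+}.

Subsection~\ref{sub:D} shows that property $(\mathfrak D)$ implies the
Daugavet property for subspaces of $L_1(\mu)$ \cite[Theorem~4.12]{A+}.
Here we keep the original plan and only replace its estimates by almost
everywhere convergence. Finally, Subsection~\ref{sub:example} treats
the subspace of $L_1[0,1]$ from \cite[Theorem~4.16]{A+}. One linear
identity takes the place of the four lemmas on norms used there. We
also obtain the description of all its $\Delta$-points, which is stated
without proof in \cite[Remark~4.17]{A+}.

\section{Notation and preliminary results}

Banach spaces are real and non-zero, and subspaces are closed. We write
$B_X$ and $S_X$ for the unit ball and the unit sphere of $X$. A
\emph{slice} is a non-empty set $\{y\in B_X: x^*(y)>r\}$ with
$x^*\in X^*$ and $r\in\R$. Every slice meets $S_X$, and a slice that
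meets $\cconv(A)$, where $A\subset B_X$, also meets $A$. A point is
\emph{denting} if it lies in slices of arbitrarily small diameter. For
$x^*\in S_{X^*}$, $\alpha>0$ and $x\in S_X$ put
\[
 S(x^*,\alpha):=\{y\in B_X:x^*(y)>1-\alpha\},\qquad
 D(x):=\{y^*\in S_{X^*}:y^*(x)=1\}.
\]
If $x^*\in D(x)$, then $S(x^*,\alpha)$ is a \emph{supporting slice}
at $x$.

\begin{defn}[\cite{A+,AHLP,MPRZ}]
Let $x\in S_X$, and consider the condition
$\sup_{y\in W}\norm{x-y}=2$. The point $x$ is
\begin{enumerate}
\item a \emph{super Daugavet-point} if it holds for all non-empty
 relatively weakly open $W\subset B_X$;
\item a \emph{Daugavet-point} if it holds for all slices $W$;
\item a \emph{relative Daugavet-point} if, for some supporting slice
 $S$ at $x$, it holds for all slices $W\subset S$ (we then call $x$ a
 Daugavet-point \emph{relative to} $S$);
\item a \emph{$\Delta$-point} if it holds for all slices $W$
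 containing $x$;
\item a \emph{$\mathfrak D$-point} if it holds for all supporting
 slices $W$ at $x$.
\end{enumerate}
When all points of $S_X$ satisfy (ii), (iii), (iv) or (v), the space
has, respectively, the \emph{Daugavet property}, the \emph{relative
Daugavet property}, the \emph{diametral local diameter~$2$ property}
(DLD2P) or \emph{property $(\mathfrak D)$}.
\end{defn}

The next lemma corresponds to \cite[Lemma~3.4 and
Proposition~3.5]{A+}. The observation on denting points originates in
\cite{JR}.

\begin{lem}\label{lem:slices}
Let $S$ be a supporting slice at $x\in S_X$.
\begin{enumerate}
\item For every slice $U$ containing $x$ there is a slice $V$ with
 $x\in V\subset S\cap U$.
\item If $x$ is a Daugavet-point relative to $S$, then $x$ is a
 $\Delta$-point, and $\norm{x-z}=2$ for every denting point $z\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $S=S(x^*,\alpha)$ and $U=\{y\in B_X:y^*(y)>r\}$, and let
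$k:=(\norm{y^*}-r)/\alpha>0$. Then
$V:=\{y\in B_X: y^*(y)-k(1-x^*(y))>r\}$ proves (i), and hence the first
part of (ii). A denting point $z\in S$ lies in slices $W\subset S$ of
arbitrarily small diameter, and each gives $\norm{x-z}\ge2-\diam W$.
\end{proof}

For any measure $\mu$ and $f,g\in L_1(\mu)$ we have
\begin{equation}\label{eq:overlap}
 \norm{f-g}=\norm f+\norm g-2\omega(f,g),\qquad\text{where}\quad
 \omega(f,g):=\int_{\{fg>0\}}\min(|f|,|g|)\,d\mu ,
\end{equation}
since the corresponding identity holds pointwise. This formula is
standard. It is used, for instance, in \cite[Proposition~4.10]{A+} and
in \cite{Chiclana}.

\section{Relative Daugavet-points in absolute sums}\label{sec:sums}

Let $N$ be an absolute normalized norm on $\R^2$, that is,
$N(a,b)=N(|a|,|b|)$ and $N(1,0)=N(0,1)=1$. It is non-decreasing in
$|a|$ and $|b|$. The space $X\oplus_NY$ has the norm
$N(\norm x,\norm y)$, and its dual is $X^*\oplus_{N^*}Y^*$.

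Let $K$ be the unit ball of $N$. Following \cite{A+}, a point
$e\in\partial K$ is a \emph{v-point} if $N(e+e')=N(e+e'')=2>N(e'+e'')$
for some $e',e''\in\partial K$. In other words, $e$ is a common
endpoint of two non-collinear segments in $\partial K$. An arc of
$\partial K$ with no extreme point in its interior is a segment, so the
v-points are exactly the isolated points of the compact set $\ext K$ of
extreme points.

\begin{lem}\label{lem:plane}
For $a,b\ge0$ with $N(a,b)=1$, the following are equivalent.
\begin{enumerate}
\item $(a,b)$ is a convex combination of two, possibly equal, v-points.
\item There are $\ell=(c,d)\in D(a,b)$ with $c,d\ge0$ and $\alpha>0$
 such that $\ell=1$ on $S(\ell,\alpha)\cap\ext K$.
\item Some supporting slice at $(a,b)$ contains only finitely many
 extreme points.
\end{enumerate}
\end{lem}

\begin{proof}
(i)$\Rightarrow$(ii). If $(a,b)$ is a v-point, let $\ell$ be the mean
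of the functionals supporting its two segments. Otherwise take any
$\ell\in D(a,b)$. The extreme points where $\ell=1$ are isolated, so
the remaining ones form a compact set, on which $\ell\le1-\alpha$ for
some $\alpha>0$. As $K$ is symmetric about the axes and $a,b\ge0$, we
may replace $\ell=(c,d)$ by $(|c|,|d|)$.

(ii)$\Rightarrow$(iii). A line contains at most two extreme points.

(iii)$\Rightarrow$(i). If $S(\ell,\alpha)$ is such a slice, then the
extreme points in it are isolated. They include the endpoints of the
face $K\cap\{\ell=1\}$, which contains $(a,b)$.
\end{proof}

\begin{thm}\label{thm:sums}
Let $Z:=X\oplus_NY$ and $z:=(ax,by)$, where $x\in S_X$, $y\in S_Y$,
$a,b\ge0$ and $N(a,b)=1$. If $z$ is a relative Daugavet-point, then
$(a,b)$ is a convex combination of two v-points. The converse holds if
$x$ and $y$ are relative Daugavet-points. The assumption on $x$ is not
needed when $a=0$, nor that on $y$ when $b=0$.
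\end{thm}

\begin{proof}
Let $z$ be a Daugavet-point relative to $S(z^*,\alpha)$. Write
$z^*=(cu^*,dv^*)$ with $c,d\ge0$ and $\norm{u^*}=\norm{v^*}=1$. Then
$\ell:=(c,d)\in D(a,b)$ and $z^*=\ell\circ Q$, where
$Q(u,v):=(u^*(u),v^*(v))$ maps $B_Z$ onto a dense subset of $K$.

Take an extreme point $(p,q)\in S(\ell,\alpha)$ with $p,q\ge0$. It is
denting, as the dimension is finite, and $Q$ pulls small slices around
it back to slices contained in $S(z^*,\alpha)$. So there are
$w_n=(u_n,v_n)\in B_Z$ with $Qw_n\to(p,q)$ and $\norm{z-w_n}\to2$. We
may assume that $(\norm{u_n},\norm{v_n})\to(p',q')\in K$. The extreme
point $(p,q)$ lies in the convex hull of the points
$(\pm p',\pm q')\in K$, so it equals $(p',q')$. Hence
\[
 2=\lim\norm{z-w_n}\le N(a+p,b+q),
\]
and the segment from $(a,b)$ to $(p,q)$ lies in $\partial K$. At most
three extreme points have this property: $(a,b)$ itself and one in each
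direction along $\partial K$. Since $S(\ell,\alpha)\cap\ext K$ is
stable under $(p,q)\mapsto(|p|,|q|)$, it is finite, and
Lemma~\ref{lem:plane} applies.

For the converse, take $\ell=(c,d)$ and $\alpha$ from
Lemma~\ref{lem:plane}(ii). Decreasing $\alpha$, choose $x^*\in D(x)$
and $y^*\in D(y)$ so that $x$ is a Daugavet-point relative to
$S(x^*,\alpha)$ if $a>0$, and likewise for $y$. Let $m\in(0,1]$ be the
least positive number of the form $cp$ or $dq$ with
$(p,q)\in S(\ell,\alpha)\cap\ext K$. Put $z^*:=(cx^*,dy^*)\in D(z)$,
and let $W\subset S(z^*,m\alpha)$ be a slice, defined by a functional
$(u^*,v^*)$.

Choose $(p,q)\in\ext K$ with $p,q\ge0$ and
$p\norm{u^*}+q\norm{v^*}=\norm{(u^*,v^*)}$. For small $\gamma>0$, the
slices
\[
 U:=\{u\in B_X:u^*(u)>\norm{u^*}-\gamma\},\qquad
 V:=\{v\in B_Y:v^*(v)>\norm{v^*}-\gamma\}
\]
satisfy $pU\times qV\subset W\subset S(z^*,m\alpha)$. This forces
$cp+dq>1-\alpha$, so $cp+dq=1$, and then
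\begin{equation}\label{eq:UV}
 cp\,(1-x^*(u))+dq\,(1-y^*(v))<m\alpha\qquad(u\in U,\ v\in V).
\end{equation}
We claim that $\sup_{u\in U}c\norm{ax-pu}=c(a+p)$. This is clear if
$acp=0$. Otherwise \eqref{eq:UV} gives $U\subset S(x^*,\alpha)$, so
$\sup_{u\in U}\norm{x-u}=2$, and we use
$\norm{ax-pu}\ge\norm{x-u}-(1-a)-(1-p)$. The same holds in the second
coordinate. Since $N\ge\ell$,
\[
 \sup_{w\in W}\norm{z-w}
 \ge\sup_{u\in U,\,v\in V}\bigl(c\norm{ax-pu}+d\norm{by-qv}\bigr)
 =c(a+p)+d(b+q)=2.\qedhere
\]
\end{proof}

The separation of the three properties in \cite{A+} follows.

\begin{cor}
If $X$ and $Y$ have the relative Daugavet property, then $X\oplus_NY$
has it exactly when $K$ is a polygon. Some space has the relative
Daugavet property and no Daugavet-point, and some space has the DLD2P
and no relative Daugavet-point.
\end{cor}

\begin{proof}
The compact set $\ext K$ is finite exactly when all its points are
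isolated, so the first statement follows from Theorem~\ref{thm:sums}.
Now take $X=Y=L_1[0,1]$, which has the Daugavet property. A
Daugavet-point of $Z$ is one relative to $S(z^*,3)=B_Z$. If one exists,
the proof above shows that $K$ has at most three extreme points in the
closed positive quadrant. The regular $12$-gon with a vertex at $(1,0)$
has four, so it gives the first example. The second is $X\oplus_2Y$,
because the disc has no v-points and absolute sums preserve the DLD2P
\cite{IK}.
\end{proof}

\section{Delta- and Daugavet-points in subspaces of
\texorpdfstring{$L_1$}{L1}}

A $\Delta$-point of $L_1(\mu)$ vanishes on the atoms of $\mu$
\cite[Theorem~3.1]{AHLP}. For subspaces, the following lemma plays the
same role.

\begin{lem}\label{lem:key}
Let $X$ be a subspace of $L_1(\mu)$, let $A$ be measurable and let
$C>0$. If every $g\in B_X$ satisfies $|g|\le C$ a.e.\ on $A$, then
every $\Delta$-point of $X$ vanishes a.e.\ on $A$.
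\end{lem}

\begin{proof}
Let $f\in S_X$, and suppose that $2r:=\int_Af^2\,d\mu>0$. The slice
$\{g\in B_X:\int_Afg\,d\mu>r\}$ contains $f$. Since
$|fg|\le C\min(|f|,|g|)$ on $A$, every $g$ in it has $\omega(f,g)>r/C$.
By \eqref{eq:overlap}, $\norm{f-g}<2-2r/C$, so $f$ is not a
$\Delta$-point.
\end{proof}

\subsection{Subsets of \texorpdfstring{$\R$}{R}-trees}\label{sub:trees}

An \emph{$\R$-tree} is a metric space $(T,d)$ in which any two points
$x,y$ are joined by a unique arc $[x,y]$, and this arc is isometric to
an interval. Its length measure $\lambda$ is the supremum of the
Lebesgue measures on finite unions of segments \cite{Godard}. Let
$M\subset T$ have base point $0$. The Lipschitz-free space $\F(M)$ is
the closed span of the evaluations $\delta_x$ in
$\operatorname{Lip}_0(M)^*$. It does not change if $M$ is replaced by
$\overline M$, and its unit ball is the closed convex hull of the
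\emph{molecules} $m_{uv}:=(\delta_u-\delta_v)/d(u,v)$, see
\cite{Weaver}.

As observed by Godard \cite{Godard}, $\delta_x\mapsto\1_{[0,x]}$
extends to a linear isometry of $\F(M)$ into $L_1(\lambda)$. Indeed,
$|\1_{[0,x]}-\1_{[0,y]}|=\1_{[x,y]}$ a.e., so the extension is a
contraction. For $g=\sum_{i\le n}a_i\1_{[0,x_i]}$, the $1$-Lipschitz
function $\varphi(x):=\int_{[0,x]}\sign g\,d\lambda$ satisfies
$\sum_ia_i\varphi(x_i)=\norm g$, which gives the reverse inequality. We
therefore regard $\F(M)$ as a subspace of $L_1(\lambda)$, in which
\[
 |m_{uv}|=\1_{[u,v]}/d(u,v).
\]

\begin{thm}\label{thm:trees}
Let $M$ be a subset of an $\R$-tree $T$. For $f\in S_{\F(M)}$, the
following are equivalent.
\begin{enumerate}
\item $f$ is a Daugavet-point.
\item $f$ is a $\Delta$-point.
\item $f=0$ a.e.\ on $T\setminus\overline M$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $M$ is closed. Clearly (i) implies (ii).

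(ii)$\Rightarrow$(iii). Let $A_n:=\{p\in T:\dist(p,M)\ge1/n\}$. If
$u,v\in M$ and $[u,v]$ meets $A_n$, then $d(u,v)\ge1/n$. So all
molecules, and hence all elements of $B_{\F(M)}$, are bounded by $n$
a.e.\ on $A_n$. By Lemma~\ref{lem:key}, $f$ vanishes a.e.\ on
$\bigcup_nA_n=T\setminus M$.

(iii)$\Rightarrow$(i). Let $S$ be a slice and $\eps>0$, and pick a
molecule $m_{uv}\in S$. The function
$p\mapsto\int_{[u,p]}|f|\,d\lambda$ is continuous and non-decreasing
along $[u,v]$. It is constant on each component of $[u,v]\setminus M$,
so it takes all its values on $M\cap[u,v]$. Hence there are successive
points $u=p_0,p_1,\dots,p_k=v$ of $M\cap[u,v]$ with
$\int_{[p_{i-1},p_i]}|f|\,d\lambda\le\eps$ for all $i$. As
\[
 m_{uv}=\sum_{i=1}^k\frac{d(p_{i-1},p_i)}{d(u,v)}\,m_{p_{i-1}p_i}
\]
is a convex combination, some $g:=m_{p_{i-1}p_i}$ belongs to $S$. Then
$\omega(f,g)\le\eps$, and \eqref{eq:overlap} gives
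$\norm{f-g}\ge2-2\eps$.
\end{proof}

This completes the proof of \cite[Theorem~4.6]{A+}. We now go further.
For convex series of molecules, \cite[Theorem~4.8]{A+} shows by means
of $\ell_1$-decompositions that $\Delta$-points are super
Daugavet-points. We remove that restriction. The following lemma is a
form of known facts on $L_1$-spaces and $\ell_1$-sums \cite{MPRZ}. We
derive it from Lyapunov's theorem, which says that an atomless
countably additive $\R^n$-valued measure has convex range
\cite[Chapter~IX]{DU}.

\begin{lem}\label{lem:super}
Let $\mu$ be atomless, $X$ a subspace of $L_1(\mu)$, and $A$ a
measurable set such that $\1_Eg\in X$ for all $g\in X$ and all
measurable $E\subset A$. Then every $f\in S_X$ that vanishes off $A$ is
a super Daugavet-point.
\end{lem}

\begin{proof}
Let $W\subset B_X$ be non-empty and relatively weakly open. The space
$X$ contains every $\1_Ef$, so it is infinite dimensional and $W$
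contains some $g\in S_X$. Choose $x_1^*,\dots,x_k^*\in X^*$ that define
a neighborhood of $g$ inside $W$. The measure
\[
 \nu(E):=\bigl(x_1^*(\1_Eg),\dots,x_k^*(\1_Eg),
 \norm{\1_Eg},\norm{\1_Ef}\bigr)\qquad(E\subset A)
\]
is atomless. Given $\eps\in(0,1)$, take $E\subset A$ with
$\nu(E)=\eps\nu(A)$. Then $g':=g-\1_Ag+\eps^{-1}\1_Eg$ lies in $S_X$
and $x_i^*(g')=x_i^*(g)$ for all $i$, so $g'\in W$. Finally,
$\omega(f,g')\le\norm{\1_Ef}=\eps$, so $\norm{f-g'}\ge2-2\eps$.
\end{proof}

\begin{cor}
If $M$ is a subset of an $\R$-tree, then every $\Delta$-point of
$\F(M)$ is a super Daugavet-point.
\end{cor}

\begin{proof}
Assume that $M$ is closed, and let $x\in M$. For $y\in[0,x]$, let $y'$
be the last point of $M$ on $[0,y]$. Then
\[
 \1_M\1_{[0,y]}=\delta_{y'}-\sum_j(\delta_{b_j}-\delta_{a_j})\in\F(M),
\]
where the open arcs $(a_j,b_j)$, oriented away from $0$, are the
components of $[0,y']\setminus M$. The functions $\1_{[0,y]}$ span a
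dense subspace of $L_1([0,x])$, so $\1_Mh\in\F(M)$ for all
$h\in L_1([0,x])$. In particular, $\1_E\delta_x\in\F(M)$ for all
measurable $E\subset M$. By linearity and density,
Lemma~\ref{lem:super} applies with $A=M$, and Theorem~\ref{thm:trees}
finishes the proof.
\end{proof}

\subsection{Property \texorpdfstring{$(\mathfrak D)$}{(D)} and
reflexive subspaces}\label{sub:D}

In this subsection $\mu$ is an arbitrary measure.

\begin{thm}
Let $X$ be a subspace of $L_1(\mu)$. Then $X$ has property
$(\mathfrak D)$ if and only if it has the Daugavet property. If $X$ is
reflexive, then it has no $\mathfrak D$-point.
\end{thm}

\begin{proof}
Let $f$ be a $\mathfrak D$-point and $x^*\in D(f)$. We claim that there
are $g_n\in B_X$ with $x^*(g_n)\to1$ and $g_n\to0$ a.e. Put
$s(g):=\int g\sign f\,d\mu$. Since $(x^*+s)/2\in D(f)$, there are
$g_n\in B_X$ with $x^*(g_n)\to1$, $s(g_n)\to1$ and $\omega(f,g_n)\to0$.
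The function $w:=|f|+\1_{\{f=0\}}$ is strictly positive, and
\[
 \int\min(w,|g_n|)\,d\mu
 \le\omega(f,g_n)+\int_{\{fg_n\le0\}}|g_n|\,d\mu
 \le\omega(f,g_n)+1-s(g_n)\to0.
\]
Passing to a subsequence proves the claim.

Suppose that $X$ has property $(\mathfrak D)$, and let $h\in S_X$.
Norm-attaining functionals are dense by the Bishop--Phelps theorem, so
any slice contains a supporting slice $S(x^*,\alpha)$ at some
$f\in S_X$. The sequence from the claim eventually lies in it, and
$\norm{g_n}\to1$. By dominated convergence $\omega(h,g_n)\to0$, so
$\norm{h-g_n}\to2$. Thus $X$ has the Daugavet property. The converse is
trivial.

If $X$ is reflexive and has a $\mathfrak D$-point, we may assume that
the sequence from the claim converges weakly to some $g$. By Mazur's
lemma, convex combinations of its tails converge to $g$ in norm. They
also tend to $0$ a.e., so $g=0$, which contradicts $x^*(g)=1$.
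\end{proof}

\subsection{A subspace of \texorpdfstring{$L_1$}{L1} without relative
Daugavet-points}\label{sub:example}

The construction is that of \cite[Subsection~4.3]{A+}. For $n\ge1$ let
$B_n:=[2^{-n-1},2^{-n})$ and $C_n:=\frac12+B_n$. Let $t$ range over the
non-empty finite sequences of zeros and ones. Denote by $I_t$, $B_n^t$
and $C_n^t$ the dyadic subintervals of $[0,1)$, $B_n$ and $C_n$ with
address $t$, which have relative length $2^{-|t|}$. Define norm-one
functions
\[
 f_t:=2^{|t|+1}\Bigl(\1_{C_{|t|}^t}+\sum_{n=1}^{|t|}\1_{B_n^t}\Bigr),
 \qquad h_t:=2^{|t|+1}\sum_{n=1}^\infty\1_{B_n^t},
\]
and let $X:=\cspn\{f_t\}$ and $Y:=\cspn\{h_t\}$ in $L_1[0,1]$.

For $g\in L_1[0,1]$, let $b_ng$ and $c_ng$ be the compositions of $g$
with the increasing affine maps of $[0,1)$ onto $B_n$ and $C_n$. Then
$\norm g=\sum_n2^{-n-1}(\norm{b_ng}+\norm{c_ng})$. Put
$e_t:=2^{|t|+1}\1_{I_t}$. We have $b_nf_t=e_t$ for $n\le|t|$ and
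$c_{|t|}f_t=e_t$, while all other $b_nf_t$ and $c_nf_t$ are zero. By
linearity and continuity, for every $g\in X$ and $n\ge1$,
\begin{equation}\label{eq:rec}
 b_ng-b_{n+1}g=c_ng,\quad\text{and}\quad
 g\text{ is constant on each }C_n^t\text{ with }|t|=n.
\end{equation}

\begin{thm}
The space $Y$ is contained in $X$ and isometric to $L_1[0,1]$. The
$\Delta$-points of $X$ are exactly the elements of $S_Y$. Each
$y\in S_Y$ is a super $\Delta$-point of $X$, that is,
$\sup_{g\in W}\norm{y-g}=2$ for every relatively weakly open
$W\subset B_X$ containing $y$. The space $X$ is non-reflexive, fails
the DLD2P, and has no relative Daugavet-point.
\end{thm}

\begin{proof}
\emph{The subspace $Y$.} The conditions $b_nJ\varphi=2\varphi$ and
$c_nJ\varphi=0$ for all $n$ define a linear isometry $J$ of $L_1[0,1]$
into itself, with $J(e_t/2)=h_t$. So $J$ has range $Y$, and
$B_Y=\cconv\{\pm h_t\}$. The mean of the $f_u$ over all extensions $u$
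of $t$ of length $m$ differs from $h_t$ only on
$C_m\cup\bigcup_{n>m}B_n$, and by at most $2^{|t|+1}$. It therefore
tends to $h_t$ as $m\to\infty$. Hence
\begin{equation}\label{eq:hull}
 B_Y\subset\cconv\{\pm f_t\}\subset B_X,
\end{equation}
and $X$ is not reflexive.

\emph{The $\Delta$-points.} By Lemma~\ref{lem:super} for $L_1[0,1]$,
every $y\in S_Y$ is a super Daugavet-point of $Y$, and hence a super
$\Delta$-point of both $Y$ and $X$. Conversely, by \eqref{eq:rec} the
elements of $B_X$ are bounded by $2^{2n+1}$ on $C_n$. By
Lemma~\ref{lem:key}, a $\Delta$-point $g$ of $X$ has $c_ng=0$ for all
$n$. Then all $b_ng$ are equal by \eqref{eq:rec}, so $g\in Y$. As
$f_t\notin Y$, the DLD2P fails.

\emph{Each $f_t$ is strongly exposed, hence denting.} Let $m:=|t|$ and
$E:=\{f_t>0\}$, and let $g_k\in B_X$ satisfy $\int_Eg_k\to1$. Then
$g_k\to0$ in norm off $E$. Choose scalars $a_k$ such that
$r_k:=g_k-a_kf_t\in X$ vanishes on $C_m^t$. Then $r_k\to0$ off
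$B_1\cup\dots\cup B_m$, and \eqref{eq:rec} gives
\[
 b_nr_k=c_nr_k+\dots+c_mr_k+b_{m+1}r_k\to0\qquad(n\le m).
\]
So $r_k\to0$. Integrating over $E$ gives $a_k\to1$, and thus
$g_k\to f_t$.

\emph{There is no relative Daugavet-point.} Suppose that $y\in S_X$ is
a Daugavet-point relative to $S$. It is a $\Delta$-point by
Lemma~\ref{lem:slices}(ii), so $y\in S_Y$. By
Lemma~\ref{lem:slices}(i), there is a slice $V$ with
\[
 y\in V\subset S\cap\Bigl\{g\in B_X:\int g\sign y>0\Bigr\}.
\]
By \eqref{eq:hull}, $V$ contains one of the denting points $z=\pm f_t$.
Then $yz>0$ on a set of positive measure, so $\norm{y-z}<2$ by
\eqref{eq:overlap}. This contradicts Lemma~\ref{lem:slices}(ii).
\end{proof}

\end{document}
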